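\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}

\begin{document}

\title[The lower bound for the centered maximal operator]{A short proof of the lower bound for the centered Hardy-Littlewood maximal operator on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$ and let $M$ be the centered Hardy-Littlewood maximal operator on $\R$. We give a short proof of the inequality $\|Mf\|_p\ge(1+\varepsilon_p)\|f\|_p$ of P\'erez L\'azaro and Zbarsky. The proof does not iterate $M$, and it gives $(1+\varepsilon_p)^p=1+(5p)^{-p}$. We also recover the explicit constants of P\'erez L\'azaro.
\end{abstract}

\maketitle

\section{Introduction}

The centered maximal function of a locally integrable function $f$ on $\R^d$ is
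\begin{equation*}
Mf(x)=\sup_{r>0}\frac{1}{|B_r(x)|}\int_{B_r(x)}|f(y)|\,dy .
\end{equation*}
By the Lebesgue differentiation theorem, $Mf\ge|f|$ a.e. One may ask whether $M$ enlarges $L^p$ norms by a definite factor, that is, whether for some $\varepsilon_{p,d}>0$,
\begin{equation}\label{question}
\|Mf\|_p\ge(1+\varepsilon_{p,d})\|f\|_p\quad\text{for all }f\in L^p(\R^d).
\end{equation}
Throughout, $1<p<\infty$ and $p'=p/(p-1)$.

The question goes back to Lerner \cite{Ler}, who posed it for the uncentered operator and answered it on the line by means of Riesz's rising sun lemma. Ivanisvili, Jaye and Nazarov \cite{IJN} settled the uncentered case in all dimensions. For the centered operator, (\ref{question}) fails when $d\ge3$ and $p>d/(d-2)$, because $M$ then has nonzero fixed points in $L^p$ (see \cite{Ko}). On the line, Ivanisvili and Zbarsky \cite{IZ} obtained $\|Mf\|_p\ge(p'/2)^{1/p}\|f\|_p$, which gives (\ref{question}) for $p<2$. The full range of exponents was reached independently by P\'erez L\'azaro \cite{PL}, for $d=1$ and with explicit constants, and by Zbarsky \cite{Zb}, for $d=1,2$.

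The proofs in \cite{PL} and \cite{Zb} both show that a high iterate $M^n$ enlarges norms, and then return to $M$ through a telescoping sum. To control $M^n$, the first solves an integral recursion and finds its limit by Lagrange's expansion. The second classifies the bounded fixed points of $M$ and applies the Besicovitch covering lemma. In this note we give a direct proof of the main theorem of \cite{PL}, in the following form.

\begin{theorem}\label{theo_main}
For every $1<p<\infty$ there is an $\varepsilon_p>0$ such that
\begin{equation}\label{eq_main}
\|Mf\|_p\ge(1+\varepsilon_p)\|f\|_p\quad\text{for all }f\in L^p(\R).
\end{equation}
One may take $(1+\varepsilon_p)^p=1+(5p)^{-p}$. Moreover, let $A_p$ be the norm of $M$ on $L^p(\R)$ and let $\gamma_n$ be as in Definition \ref{def_gamma}. Then, for each $n\ge1$, inequality (\ref{eq_main}) also holds with
\begin{equation}\label{eq_PL}
(1+\varepsilon_p)^p=1+\left(\frac{A_p-1}{A_p^n-1}\right)^p\left[(\gamma_np')^{1/p}-1\right]_+^p .
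\end{equation}
\end{theorem}

Here $s_+=\max\{s,0\}$. The positive part is implicit in \cite{PL}, where the proof requires the bracket to be nonnegative.

Our proof rests on one pointwise inequality. If $M_L$ and $M_R$ are the left and right maximal operators and $0\le f\in L^p(\R)$, then
\begin{equation}\label{eq_key}
M_Lf\le Mf+\frac{\log2}{1-\log2}\,M_R(Mf-f).
\end{equation}
It follows in a few lines from the fact that $\int_t^{2t}ds/s=\log2<1$ (see Lemma \ref{lem_key}). Thus, if $Mf$ were close to $f$ in $L^p$, then $M_Lf$ would be close to $f$ too, and the rising sun lemma forbids this. Quantitatively, we obtain

\begin{theorem}\label{theo_diff}
If $1<p<\infty$ and $0\le f\in L^p(\R)$, then
\begin{equation*}
\|f\|_p\le5p\,\|Mf-f\|_p .
\end{equation*}
\end{theorem}

Inequality (\ref{eq_main}) is an immediate consequence. Its proof uses only Lemmas \ref{lem_key} and \ref{lem_riesz}; the other two lemmas serve to recover the particular expression (\ref{eq_PL}).

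Several ingredients are borrowed. The use of the rising sun lemma in this problem is due to Lerner \cite{Ler}. The comparison of $M$ with $M_L$ through centered intervals with a common left endpoint comes from \cite{IZ} and \cite{PL}. The reduction of (\ref{eq_main}) to a lower bound for $\|Mf-f\|_p$ is from \cite{IZ}. What we add is (\ref{eq_key}), which replaces the iteration, the passage to the limit and the telescoping sum.

\section{Definitions and lemmas}

\begin{definition}
The left and right maximal functions of $f\in L^1_{loc}(\R)$ are
\begin{equation*}
M_Lf(x)=\sup_{h>0}\frac1h\int_{x-h}^x|f|,\qquad M_Rf(x)=\sup_{h>0}\frac1h\int_x^{x+h}|f|.
\end{equation*}
We write $\kappa=\log2/(1-\log2)=2.258\ldots$
\end{definition}

\begin{lemma}\label{lem_key}
If $0\le f\in L^p(\R)$, then $M_Lf\le Mf+\kappa\,M_R(Mf-f)$.
\end{lemma}

\begin{proof}
Fix an interval with right endpoint $x$. After a translation, it is $(0,x)$. Let $m=M_R(Mf-f)(x)$, which we may suppose finite, and set
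\begin{equation*}
b(t)=\frac1t\left(\int_0^xf+\int_x^t(Mf-m)\right),\qquad t\ge x.
\end{equation*}
We must show that $b(x)\le Mf(x)+\kappa m$.

The definition of $m$ gives $\int_x^t(Mf-m)\le\int_x^tf$, so
\begin{equation*}
-m\le b(t)\le\frac1t\int_0^tf\le x^{-1/p}\|f\|_p .
\end{equation*}
Hence $D=\sup_{t\ge x}\,(b(t)-b(2t))$ is finite. Also, since $(0,2t)$ is centered at $t$, the middle inequality gives
\begin{equation}\label{eq_center}
b(2t)\le Mf(t),\qquad t\ge x.
\end{equation}
The function $b$ is locally absolutely continuous, and by (\ref{eq_center}), for a.e.\ $s>x$,
\begin{equation*}
-s\,b'(s)=b(s)-Mf(s)+m\le b(s)-b(2s)+m\le D+m.
\end{equation*}
Divide by $s$, integrate over $(t,2t)$ and take the supremum over $t\ge x$. The result is $D\le(D+m)\log2$, that is, $D\le\kappa m$. Using (\ref{eq_center}) again, we conclude that
$b(x)\le b(2x)+D\le Mf(x)+\kappa m$.
\end{proof}

Riesz's rising sun lemma (see \cite[Lemma 1]{GM}) states that, for $0\le f\in L^1(\R)$ and $\lambda>0$,
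\begin{equation}\label{eq_sun}
\lambda\,|\{M_Lf>\lambda\}|=\int_{\{M_Lf>\lambda\}}f .
\end{equation}
We need the following standard consequences of it.

\begin{lemma}\label{lem_riesz}
If $0\le f\in L^p(\R)$, then
\begin{equation}\label{eq_riesz}
\int_\R(M_Lf)^p=p'\int_\R f\,(M_Lf)^{p-1},\qquad \|M_Lf\|_p\le p'\|f\|_p,
\end{equation}
and
\begin{equation}\label{eq_lower}
(p')^{1/p}\|f\|_p\le\|M_Lf\|_p\le p\,\|M_Lf-f\|_p .
\end{equation}
By reflection, the same holds for $M_R$.
\end{lemma}

\begin{proof}
Suppose first that $f$ is bounded with compact support, so that $M_Lf\in L^p(\R)$. Multiplying (\ref{eq_sun}) by $p\lambda^{p-2}$ and integrating in $\lambda$ gives the identity in (\ref{eq_riesz}), and H\"older's inequality then gives the norm bound. Both extend to general $f$ by monotone convergence.

The first inequality in (\ref{eq_lower}) follows from the identity, because $M_Lf\ge f$ a.e. For the second, rewrite the identity as
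$\int_\R(M_Lf)^p=p\int_\R(M_Lf-f)(M_Lf)^{p-1}$ and apply H\"older's inequality.
\end{proof}

The rest of this section is needed only for (\ref{eq_PL}). The next lemma is the integrated form of a level set estimate from \cite[Lemma 3]{IZ}, as extended in \cite{PL}.

\begin{lemma}\label{lem_H}
Let $0<\gamma\le1$ and let $f,H\in L^p(\R)$ satisfy $H\ge f\ge0$ and $H\ge\gamma M_Lf$ a.e. Then $\|H\|_p\ge(\gamma p')^{1/p}\|f\|_p$.
\end{lemma}

\begin{proof}
Let $w=\gamma M_Lf$. Since $H\ge w\ge\gamma f$ a.e.,
\begin{equation*}
H^p-w^p=\int_w^Hp\lambda^{p-1}d\lambda\ge\gamma f\int_w^Hp\lambda^{p-2}d\lambda\ge\gamma p'f\,(f^{p-1}-w^{p-1}).
\end{equation*}
Integrate over $\R$. The terms containing $w$ cancel by (\ref{eq_riesz}).
\end{proof}

\begin{definition}\label{def_gamma}
Following \cite{PL}, we put $\gamma_n=g_n(0)$, where $g_0=0$ and
\begin{equation*}
g_n(t)=\frac{1}{2+2t}\left(1+\int_0^{1+2t}g_{n-1}\right),\qquad n\ge1,\ t\ge0.
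\end{equation*}
\end{definition}

We need neither a formula for $\gamma_n$ nor its limit. An upper bound is enough.

\begin{lemma}\label{lem_const}
For all $n\ge1$, we have $1/2\le\gamma_n\le1$ and
\begin{equation*}
(2\gamma_n-1)\,\kappa p'\le(n-1)A_p .
\end{equation*}
\end{lemma}

\begin{proof}
By induction $0\le g_n\le1$, so $2\gamma_n-1=\int_0^1g_{n-1}\in[0,1]$. Moreover,
\begin{equation*}
2\gamma_n-1\le(n-1)\frac{\log2}{2}.
\end{equation*}
Indeed, this is an equality for $n=1,2$. It holds for $n=3$ because $g_2\le(1+\log2)g_1\le2g_1$ on $[0,1]$, and for $n\ge4$ the right hand side exceeds $1$. Since $\kappa(\log2)/2<2.26\cdot0.347<63/80$, it remains to check that $A_p\ge\frac{63}{80}p'$.

We use the known bound (see \cite[Theorem 3.2]{DGS})
\begin{equation*}
A_p\ge p'\,\frac{(\tau+1)^{1/p'}+(\tau-1)^{1/p'}}{2\tau},\qquad\tau>1,
\end{equation*}
which one obtains by averaging $|y|^{-\alpha}\chi_{[-1,1]}(y)$ over the interval of center $x$ and radius $\tau|x|$, for $|x|<1/(1+\tau)$, and letting $\alpha\uparrow1/p$. Take $\tau=10/9$. The two terms $a=(19/9)^{1/p'}$ and $c=(1/9)^{1/p'}$ in the numerator satisfy $a^3c\ge1$, as $19^3>9^4$. By the arithmetic-geometric mean inequality, $a+c\ge4(a^3c/27)^{1/4}>7/4$. Hence $A_p\ge\frac{9}{20}\cdot\frac74\,p'=\frac{63}{80}p'$.
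\end{proof}

\begin{remark}
Madrid \cite{Ma} has recently shown that $A_p=p'$. With this result, which we do not use, the second paragraph of the proof can be omitted.
\end{remark}

\section{Proofs of the theorems}

Since $Mf=M|f|$, we assume that $f\ge0$. We write $u=Mf-f$, so that $u\ge0$ a.e.

\begin{proof}[Proof of Theorem \ref{theo_diff}]
By Lemma \ref{lem_key}, $0\le M_Lf-f\le u+\kappa M_Ru$ a.e. Hence, by Lemma \ref{lem_riesz},
\begin{equation*}
(p')^{1/p}\|f\|_p\le p\,\|M_Lf-f\|_p\le p\,(1+\kappa p')\|u\|_p\le p\,p'(1+\kappa)\|u\|_p .
\end{equation*}
Divide by $(p')^{1/p}$ and note that $(p')^{1/p'}\le e^{1/e}<3/2$ and $1+\kappa<10/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_main}]
Integrating $(f+u)^p\ge f^p+u^p$, we get
\begin{equation}\label{eq_sum}
\|Mf\|_p^p\ge\|f\|_p^p+\|u\|_p^p .
\end{equation}
Together with Theorem \ref{theo_diff}, this proves (\ref{eq_main}) with $(1+\varepsilon_p)^p=1+(5p)^{-p}$. In particular, $A_p>1$.

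For (\ref{eq_PL}), multiply the inequality of Lemma \ref{lem_key} by $2\gamma_n-1$, multiply the trivial inequality $\frac12M_Lf\le Mf$ by $2-2\gamma_n$, and add. This gives
\begin{equation*}
\gamma_nM_Lf\le H:=f+u+(2\gamma_n-1)\kappa M_Ru .
\end{equation*}
By Lemmas \ref{lem_H}, \ref{lem_riesz} and \ref{lem_const},
\begin{equation*}
(\gamma_np')^{1/p}\|f\|_p\le\|H\|_p\le\|f\|_p+\bigl(1+(n-1)A_p\bigr)\|u\|_p .
\end{equation*}
Since $1+(n-1)A_p\le1+A_p+\dots+A_p^{n-1}$, it follows that
\begin{equation*}
\|u\|_p\ge\frac{A_p-1}{A_p^n-1}\left[(\gamma_np')^{1/p}-1\right]_+\|f\|_p .
\end{equation*}
Inserting this in (\ref{eq_sum}) finishes the proof.
\end{proof}

\end{document}
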